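# Early-stopped gradient descent is optimal for sparse regression under the restricted eigenvalue condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient descent on a diagonal linear network, started near zero and stopped early, estimates sparse vectors without a penalty. Existing proofs of optimal rates need a nearly orthogonal design, which costs order $s^2$ Gaussian samples at sparsity $s$. Zhao, Yang and He conjectured that the restricted eigenvalue (RE) condition suffices. We show that under RE alone, at every depth, the last iterate attains the minimax rate $\sigma^2s\log(ep/s)/n$. At depth two it also attains the dimension-free rate $\sigma^2s/n$ for strong signals. For Gaussian designs, $n\gtrsim s\log(ep/s)$ samples suffice. The proof treats each iterate as a sign-consistent refit, in the sense of Chzhen, Hebiri and Salmon, of its own running average.

## 1. The problem and previous results

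We observe $y=A\beta^*+\varepsilon\in\mathbb R^n$, where $\beta^*\in\mathbb R^p$ is $s$-sparse. The model has been divided by $\sqrt n$, so the columns of $A$ have norm at most 1. With $\sigma_n=\sigma/\sqrt n$, the noise satisfies $\mathbb Ee^{\langle w,\varepsilon\rangle}\le e^{\sigma_n^2\|w\|^2/2}$ for all $w$. Unmarked norms are Euclidean.

Fix an integer $N\ge2$. Run gradient descent with constant step $\eta$ on
$$\tfrac12\|y-A(u^N-v^N)\|^2,\qquad u_0=v_0=\alpha\mathbf 1,\quad\alpha>0,$$
with coordinatewise powers, and put $\beta_k=u_k^N-v_k^N$. For $N=2$ this is, after a linear change of variables, the Hadamard product algorithm of [2].

The condition $\mathrm{RE}(s,c_0)$ of [4] asks for some $\kappa>0$ such that
$$\|A\Delta\|\ge\kappa\|\Delta_J\|\quad\text{whenever } |J|\le s\text{ and }\|\Delta_{J^c}\|_1\le c_0\|\Delta_J\|_1 .$$
It is the standard assumption for the Lasso. The best previous results for gradient descent need much more.

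- Vaškevičius, Kanade and Rebeschini [3] treat $N=2$. They obtain squared error $\sigma^2s\log p/n$, and $\sigma^2s\log s/n$ for strong signals. They require a restricted isometry constant $O(1/\sqrt s)$.
- Zhao, Yang and He [2] obtain $\sigma^2(s_1+s_2\log p)/n$ when $s_1$ coefficients are $\gtrsim\sigma_n\log^{3/2}p$ and the other $s_2$ are $\lesssim\sigma_n\sqrt{\log p}$. They also require an isometry constant $O(1/\sqrt s)$. **They conjecture that their conclusion holds under RE.**
- Li, Nguyen, Hegde and Wong [5] treat general $N$ under coherence $O(1/s)$.
- For the limiting dynamics as $\alpha,\eta\to0$, Osher et al. [6] assume the irrepresentable condition. Declèves, Boursier and Flammarion [7] assume an isotropic Gaussian design and $n\gtrsim s^2+s\log p$. Berthier [8] identifies the averaged path with the Lasso path under a monotonicity assumption.

Bounds that hold for arbitrary designs, such as [9], depend on the $\ell_1$ radius and do not give these sparse rates.

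The proofs in [2, 3, 5, 6, 7] show that coordinates outside the support stay negligible. RE does not guarantee this, so a different argument is needed.

Chzhen, Hebiri and Salmon [1] proved that a vector has the fast rate under RE if it shares the Lasso's subgradient and has no larger residual. We show that a gradient iterate has approximately these two properties relative to its own running average. The average need not be a Lasso solution. We control it by summing the subgradient relation over time.

## 2. Results

The first theorem is deterministic. Let $\beta^*$ be any vector, let $S$ be its support, and set $\varepsilon=y-A\beta^*$. Let $\vartheta\in[0,1)$, $\nu=(1-\vartheta)/10$, $\Gamma\ge1$ and $\lambda>0$. Assume that for all $\Delta\in\mathbb R^p$,
$$\|\Delta_S\|_1\le\Gamma\|A\Delta\|+\vartheta\|\Delta_{S^c}\|_1,\tag{H1}$$
$$|\langle\varepsilon,A\Delta\rangle|\le\lambda(\nu\|\Delta\|_1+\Gamma\|A\Delta\|).\tag{H2}$$

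Choose a scale $R$ and a number $\chi\in(0,1]$. Put $\gamma=1-2/N$, $a=\alpha^N$ and $h=\eta N^2R^\gamma$. We require
$$R\ge100\nu^{-3}\Gamma(\|A\beta^*\|+\lambda\Gamma),\qquad a\le R\Big(\frac{\chi\lambda}{2pR}\Big)^{1/\nu},\qquad hR\le\frac{\chi\nu}{50}.\tag{T}$$
Thus the initialization and step need only be polynomially small. One may take $\chi=1$ except in Theorem 3. Define the clock
$$L=\int_a^R(R/z)^\gamma\frac{dz}z,\qquad\tau=h/L,\qquad t_k=k\tau,\qquad T=1/\lambda .$$
For $N=2$, $L=\log(R/a)$.

**Theorem 1.** Under (H1), (H2) and (T), every iterate with $0<t_k\le T$ satisfies
$$\|A(\beta_k-\beta^*)\|\le\frac{22\,\Gamma}{\nu t_k},\qquad\|\beta_k-\beta^*\|_1\le\frac{89\,\Gamma^2}{\nu^3t_k}.$$

For the next two theorems, assume the model of Section 1, with $\sigma>0$, and $\mathrm{RE}(s,c_0)$ for some $c_0>1$. Set $\vartheta=1/c_0$ and $\Gamma=\sqrt s/\kappa$. Constants in $\lesssim$ depend only on $c_0$ and $\kappa$.

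**Theorem 2 (minimax rate under RE).** Let $\zeta>0$ and $\lambda=\nu^{-1}\sigma_n\sqrt{5(\log(ep/s)+\zeta/s)}$, and assume (T). For any $N\ge2$, with probability at least $1-e^{-\zeta}$, all iterates with $t_k\in[T/2,T]$ satisfy
$$\|A(\beta_k-\beta^*)\|^2+\|\beta_k-\beta^*\|^2\lesssim\frac{\sigma^2(s\log(ep/s)+\zeta)}n .$$

This matches the minimax lower bound [10]. There is no condition on the sizes of the nonzero coefficients.

Let $\phi(q)=\max_{|J|\le q}\|A_J\|_{\rm op}^2$. Let $\beta^*_{<m}$ keep the entries of $\beta^*$ of absolute value below $m$ and set the others to zero.

**Theorem 3 (dimension-free rate).** Use non-random tuning that satisfies (T), with 200 in place of 100 and $\chi=(\sigma_n/\lambda)^2$. Consider either setting:

* **(a) RE alone.** Here $N=2$, $\lambda=\sigma_nL$, $m=\sigma_nL^{3/2}$ and $q=s$.
* **(b) RE and a sparse eigenvalue bound.** Here $N\ge2$, $\lambda=2\nu^{-1}\sigma_n\sqrt{\log(4p)}$ and $m=C_*\lambda\log(\lambda/\sigma_n)$, for a sufficiently large $C_*=C_*(c_0,\kappa)$. The integer $q$ satisfies $q\ge(62\Gamma/\nu)^2\phi(q)$ and $q\ge s$.

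There is an event $\Omega$ of probability at least $1-1/p$ such that, for every $t_k\in[3T/4,T]$,
$$\mathbb E\Big[\mathbf 1_\Omega\big(\|A(\beta_k-\beta^*)\|^2+\|\beta_k-\beta^*\|^2\big)\Big]\lesssim\frac{\sigma^2q}n+\|A\beta^*_{<m}\|^2 .$$

**The conjecture.** In (a), one can take $L\asymp\log p$ whenever $\|A\beta^*\|/\sigma_n\le p^{O(1)}$. Then $m\asymp\sigma_n\log^{3/2}p$, the threshold in [2]. Strong signals are therefore estimated at the conjectured rate $\sigma^2s/n$ under RE alone. The mixed rate $\sigma^2(s_1+s_2\log p)/n$ follows if the submatrix of the $s_2$ weak columns has bounded norm. Part (b) lowers the threshold to order $\sigma_n\sqrt{\log p}\,\log\log p$.

**Gaussian designs.** Suppose the rows are independent centered Gaussians, with covariance eigenvalues between two positive constants. If $n\ge Cs\log(ep/s)$, then after a constant rescaling RE holds with high probability [11], and the standard covering bound on $\phi$ allows $q=O(s)$. The sample size is thus linear in $s$, where [2, 3, 5] need it to be quadratic.

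**What is not claimed.** Our step size and stopping window differ from those in [2], and Theorem 3 is a mean-square bound rather than an exponential tail bound. We do not recover the $\ell_\infty$ bounds or the accelerated running time of [3]. With the largest permitted step, we use $O(LR/(\chi\nu\lambda))$ iterations.

## 3. Proof of Theorem 1

### 3.1 Lifted variables

Put $x_k=(u_k^N,v_k^N)\in\mathbb R^{2p}$ and $B=[A,-A]$. Let $x^*=(\beta^*_+,\beta^*_-)+a\mathbf 1$, where $\beta^*_\pm\ge0$ are the positive and negative parts. Define
$$\delta_k=x_k-x^*,\qquad e_k=B\delta_k=A(\beta_k-\beta^*),\qquad g_k=B^\top(\varepsilon-e_k).$$
Let $\iota=\chi\lambda/(2p)$, so $a\le\iota<R$. By (H1), $\|x^*\|_1\le\Gamma\|A\beta^*\|+\lambda\le R$.

We use the familiar view of these networks as perturbed mirror descent (see [12]). The mirror coordinate is
$$\ell(x)=\frac1L\int_a^x(R/z)^\gamma\frac{dz}z .$$
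It is increasing, is concave in $\log x$, and has $\ell(a)=0$ and $\ell(R)=1$. So (T) gives $L\ge1$ and
$$\ell(\iota)\ge\frac{\log(\iota/a)}{\log(R/a)}\ge1-\nu,\qquad z\ell'(z)\le\frac1{\log(\iota/a)}\quad\text{for }z\ge\iota.\tag1$$

Let $O=\{i:x_i^*=a\}$. For all $\delta\in\mathbb R^{2p}$,
$$\|\delta\|_1\le\Gamma\|B\delta\|+2\|\delta_O\|_1,\tag2$$
$$-\langle\ell(x^*),\delta\rangle\le\Gamma\|B\delta\|+\vartheta\|\delta_O\|_1+\|(\delta_O)_-\|_1.\tag3$$
To see this, put $\Delta_j=\delta_j-\delta_{j+p}$. Each $j\in S$ has one lifted index $i\notin O$ and one $i'\in O$, and $\delta_i=\pm\Delta_j+\delta_{i'}$. Now apply (H1), noting that $\ell(x^*)$ has entries in $[0,1]$ and vanishes on $O$. Also, (H2) holds with $(B,\delta)$ in place of $(A,\Delta)$.

We track three quantities:
$$F_k=\tfrac12\|e_k\|^2-\langle\varepsilon,e_k\rangle,\qquad G_k=\langle\ell(x_k)-\ell(x^*),\delta_k\rangle,\qquad E_k=\sum_i\int_{x^*_i}^{x_{k,i}}(z-x_i^*)\ell'(z)\,dz .$$
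The first is the loss, up to a constant. Coordinate by coordinate, $0\le E_k\le G_k$.

For $i\in O$, either $x_{k,i}\ge\iota$ and $\ell(x_{k,i})\ge1-\nu$, or $|\delta_{k,i}|\le\iota$. This gives approximate sign consistency:
$$G_k\ge(1-\nu)\|\delta_{k,O}\|_1-\chi\lambda.\tag4$$

### 3.2 One gradient step

**Lemma 4.** Suppose $u_k,v_k>0$ and $\|x_k\|_1\le R$. Then $u_{k+1},v_{k+1}>0$, $x_{k+1}\le2x_k$ and $F_{k+1}\le F_k$. Moreover,
$$\ell(x_{k+1})=\ell(x_k)+\tau g_k-d_k,\qquad0\le d_{k,i}\le\tau hg_{k,i}^2,\tag5$$
$$E_{k+1}-E_k\le\tau(\chi\lambda^2\Gamma^2-F_k).\tag6$$

*Proof.* By (H2), $\|g_k\|_\infty\le\|e_k\|+2\lambda\Gamma\le4R$. In each coordinate the weight is multiplied by $1+b/N$, where $b=h(x/R)^\gamma g$ and $|b|\le1/2$. So the new value is $x'=x(1+b/N)^N\le2x$, and
$$x'-x=x\int_0^b(1+t/N)^{N-1}dt,\qquad\ell(x')-\ell(x)=\frac{(R/x)^\gamma}L\int_0^b(1+t/N)^{1-N}dt .$$
For $|t|\le1/2$, the number $1-(1+t/N)^{1-N}$ has the sign of $t$ and absolute value at most $2|t|$. This proves (5).

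The first integral shows that $x_{k+1}-x_k=hKg_k$ for a diagonal matrix $0\preceq K\preceq2\,\mathrm{diag}(x_k)$. By Cauchy–Schwarz, $\|BKg_k\|^2\le\|Kg_k\|_1^2\le2R\langle g_k,Kg_k\rangle$. Therefore
$$F_{k+1}-F_k\le-h(1-hR)\langle g_k,Kg_k\rangle\le0 .$$

Finally, since $\ell$ is increasing,
$$\begin{aligned}E_{k+1}-E_k&\le\langle\delta_{k+1},\tau g_k-d_k\rangle\\&\le\tau\langle\delta_k,g_k\rangle+\tau h\langle g_k,Kg_k\rangle+\langle x^*,d_k\rangle\\&\le\tau\langle e_k,\varepsilon-e_k\rangle+3\tau hR\|g_k\|_\infty^2 .\end{aligned}$$
By (T), $3hR\|g_k\|_\infty^2\le\frac12\|e_k\|^2+\chi\lambda^2\Gamma^2$. This proves (6). ∎

### 3.3 The main argument

We prove by induction that $\|x_k\|_1\le R/2$ whenever $t_k\le T$. This holds at $k=0$. Fix $k\ge1$ with $t_k\le T$ and assume it at earlier indices. Then Lemma 4 applies to all steps before $k$.

**Step 1: the discretization error is small.** For $i<k$, (H2) gives $F_i\ge\frac14\|e_i\|^2-\lambda^2\Gamma^2-2\lambda R$. Also $E_0\le G_0\le R$ and $\lambda\Gamma^2\le R$. Summing (6), and then using (5), gives
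$$\sum_{i<k}\tau\|e_i\|^2\le20R,\qquad\sum_{i<k}\|d_i\|_\infty\le48hR\le\chi\nu.\tag7$$

**Step 2: the refitting identity.** Put $W_i=\tau\sum_{j<i}\delta_j$ and $D_i=\sum_{j<i}d_j$. Summing (5) gives
$$\ell(x_i)=t_iB^\top\varepsilon-B^\top BW_i-D_i.\tag8$$
Equivalently, $\ell(x_i)+D_i=t_iB^\top(y-B\bar x_i)$, where $\bar x_i$ is the average of the earlier iterates. This has the form of the sign-consistency condition of [1], with penalty $1/t_i$. Pairing (8) with $\delta_i$ yields
$$G_i+\langle BW_i,e_i\rangle=\langle t_iB^\top\varepsilon-D_i,\delta_i\rangle-\langle\ell(x^*),\delta_i\rangle.\tag9$$

**Step 3: the running average is accurate.** Define
$$M=\max_{j\le k}\|BW_j\|,\qquad M_1=\max_{j\le k}\|W_j\|_1,\qquad H=\sum_{i<k}\tau\|\delta_{i,O}\|_1 .$$
By (2), $M_1\le\Gamma M+2H$. Fix $j\le k$, multiply (9) by $\tau$, and sum over $i<j$. There are three terms to bound.

By (7),
$$\sum_{i<j}\tau\langle BW_i,e_i\rangle=\tfrac12\|BW_j\|^2-\tfrac12\sum_{i<j}\tau^2\|e_i\|^2\ge\tfrac12\|BW_j\|^2-1 .$$
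Exchanging the order of summation and using (H2) and (7),
$$\sum_{i<j}\tau\langle t_iB^\top\varepsilon-D_i,\delta_i\rangle=\sum_{l<j}\langle\tau B^\top\varepsilon-d_l,W_j-W_{l+1}\rangle\le4\nu M_1+2\Gamma M .$$
The entries of $W_j$ on $O$ are at least $-at_j$, so (3) gives
$$-\langle\ell(x^*),W_j\rangle\le\Gamma M+\vartheta H+1 .$$
Since $\vartheta+8\nu=1-2\nu$, we conclude that for every $j\le k$,
$$\sum_{i<j}\tau G_i+\tfrac12\|BW_j\|^2\le Z:=4\Gamma M+(1-2\nu)H+2 .$$

Take $j=k$ and use (4). This gives $(1-\nu)H-1\le Z$, so both $H$ and $Z$ are at most $(4\Gamma M+3)/\nu$. Next take the $j$ that attains $M$, which gives $M^2/2\le Z$. Solving,
$$M\le9\Gamma/\nu,\qquad M_1\le75\Gamma^2/\nu^2,\qquad\sum_{i<k}\tau G_i\le37\Gamma^2/\nu^2.\tag{10}$$

**Step 4: sign consistency controls the last iterate.** Apply (9) at $i=k$. By (3), (4), (7) and (H2),
$$(1-\nu)\|\delta_{k,O}\|_1\le2\nu\|\delta_k\|_1+\vartheta\|\delta_{k,O}\|_1+(2\Gamma+M)\|e_k\|+2\chi\lambda .$$
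By (2) and (10), this implies $5\nu\|\delta_{k,O}\|_1\le9.3\,\Gamma\|e_k\|/\nu+2\chi\lambda$. Using (2) again,
$$\|\delta_k\|_1\le4\nu^{-2}\Gamma\|e_k\|+\chi\lambda/\nu.\tag{11}$$
Now (H2) gives $\frac12\|e_k\|^2\le F_k+4.1\lambda\Gamma\|e_k\|/\nu+\lambda^2$. Hence
$$\|e_k\|\le9\lambda\Gamma/\nu+\sqrt{2(F_k)_+}.\tag{12}$$

By (H1) and (H2), $F_k\le F_0\le\frac12(\|A\beta^*\|+2\lambda\Gamma)^2$. Thus $\|e_k\|\le\|A\beta^*\|+10\lambda\Gamma/\nu$, and (11) gives
$$\|x_k\|_1\le41\nu^{-3}\Gamma(\|A\beta^*\|+\lambda\Gamma)\le R/2 .$$
This closes the induction. So (7)–(12) hold up to time $T$.

**Step 5: the last iterate has a small residual.** By (10) and $0\le E_i\le G_i$,
$$\sum_{i<k}t_{i+1}(E_{i+1}-E_i)=t_kE_k-\sum_{i<k}\tau E_i\ge-37\Gamma^2/\nu^2 .$$
Multiply (6) by $t_{i+1}$ and sum. Since $F_i\ge F_k$ and $\sum_{i<k}\tau t_{i+1}\ge t_k^2/2$, we get
$$F_k\le\lambda^2\Gamma^2+\frac{74\Gamma^2}{\nu^2t_k^2}\le\frac{75\Gamma^2}{\nu^2t_k^2}.$$
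Inserting this in (12) gives the prediction bound. The $\ell_1$ bound follows from (11), because $\|\beta_k-\beta^*\|_1\le\|\delta_k\|_1$. ∎

## 4. Proof of Theorem 2

**The design.** Column normalization gives $\kappa\le1$, so $\Gamma\ge1$. If $\Delta$ lies in the RE cone of $S$, then $\|\Delta_S\|_1\le\Gamma\|A\Delta\|$. Otherwise $\|\Delta_S\|_1\le\vartheta\|\Delta_{S^c}\|_1$. So (H1) holds.

**The noise.** Let $P_J$ project onto the span of the columns in $J$, and put $\omega=\max_{|J|=s}\|P_J\varepsilon\|$. By [13], a projection $P$ of rank at most $s$ satisfies $\|P\varepsilon\|^2\le\sigma_n^2(2s+3t)$ with probability at least $1-e^{-t}$. A union bound over at most $(ep/s)^s$ sets gives $\omega\le\nu\lambda\sqrt s$ with probability at least $1-e^{-\zeta}$.

We now use Maurey's sampling argument. Given $\Delta\ne0$, draw $j$ with probability $|\Delta_j|/\|\Delta\|_1$ and form the $j$th basis vector times $\|\Delta\|_1\operatorname{sign}\Delta_j$. Let $\tilde\Delta$ be the average of $s$ independent draws. It is $s$-sparse, has mean $\Delta$, and satisfies $\mathbb E\|A\tilde\Delta\|^2\le\|A\Delta\|^2+\|\Delta\|_1^2/s$. Thus
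$$|\langle\varepsilon,A\Delta\rangle|\le\omega\,\mathbb E\|A\tilde\Delta\|\le\omega\big(\|A\Delta\|+\|\Delta\|_1/\sqrt s\big).$$
This gives (H2).

**The Euclidean error.** It remains to combine Theorem 1 with the inequality
$$\kappa\|\Delta\|\le\|A\Delta\|+5\|\Delta\|_1/\sqrt s\qquad\text{for all }\Delta.\tag{13}$$
To prove it, let $J$ index the $s$ largest entries of $|\Delta|$. Averaging over signs gives a vector $w$ supported on $J$, with entries $\pm2\|\Delta\|_1/s$, such that $\|Aw\|\le\|w\|=2\|\Delta\|_1/\sqrt s$. The vector $\Delta+w$ lies in the RE cone of $J$. So $\kappa(\|\Delta_J\|-\|w\|)\le\|A\Delta\|+\|w\|$. Together with $\|\Delta_{J^c}\|\le\|\Delta\|_1/\sqrt s$, this proves (13). ∎

## 5. Proof of Theorem 3

We first show that the energy contracts when the signals are strong. We then compare with a noiseless run to remove the factor $\log p$ from the noise term.

### 5.1 Reductions

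Put $f=A\beta^*_{<m}$, $\beta^\circ=\beta^*-\beta^*_{<m}$ and $\varsigma^2=\sigma_n^2q+\|f\|^2$. By (T),
$$\log(R/a)\ge\nu^{-1}\log(2\cdot10^5p)\ge2\nu^{-1}\sqrt{\log(4p)}.$$
So in both settings,
$$\nu\lambda\ge2\sigma_n\sqrt{\log(4p)},\qquad\log(\iota/a)\ge0.9\chi^{-1/2},\qquad m\ge\lambda,\qquad\chi\lambda^2s\le\varsigma^2.\tag{14}$$

The event $\|A^\top\varepsilon\|_\infty\le\nu\lambda$ has probability at least $1-1/(8p)$. If $\|f\|>\lambda\Gamma$, then on this event Theorem 1 and (13) bound the squared error by $O(\lambda^2s)=O(\|f\|^2)$, and we are done. Assume from now on that $\|f\|\le\lambda\Gamma$.

Let $I_r=(2^{-r-1}T,2^{-r}T]$ for $r\ge0$. In Section 5.3 we choose non-random sets $J_r$ with $|J_r|\le q$. Write $P_r=P_{J_r}$ and define
$$\Omega=\big\{\|A^\top\varepsilon\|_\infty\le\nu\lambda,\ \ \|A^\top P_r^\perp\varepsilon\|_\infty\le2^r\nu\lambda\text{ for all }r\big\}.$$
By (14) and a union bound, $\mathbb P(\Omega)\ge1-1/p$. Write $\mathbb E'$ for $\mathbb E[\mathbf 1_\Omega\,\cdot\,]$.

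On $\Omega$, Section 3 applies with target $\beta^\circ$ and noise $\varepsilon+f$. We use its notation with these substitutions. It also applies to the non-random **noiseless run** on the data $A\beta^\circ$, whose quantities we mark with $\circ$.

### 5.2 Contraction

**Lemma 5.** There is $c=c(c_0,\kappa)>0$ with the following property. Let $k\ge40$, $t=t_k\le T$ and $\Lambda\ge0$. Suppose that $\rho_i:=\mathbb E'\|e_i\|^2\le4\mathbb E'F_i+\Lambda$ for $3k/4\le i\le k$. Then
$$\rho_k\lesssim\frac s{t^2}(e^{-cmt}+\chi)+\Lambda .$$
The same holds for the noiseless run, without expectations.

*Proof.* We first bound the energy at a fixed iterate $x$. By (7) and (8), $\ell(x_j)+\ell(x_{j+p})\in[-2\nu,0]$. Hence $\ell(x)$ has entries in $[-2,1]$, and $\min(x_j,x_{j+p})\le a$.

Consider a lifted index $l\notin O$ belonging to coordinate $j$. Then $x_l^*\ge m$ and $|\delta_l|\le|\beta_j-\beta_j^\circ|+a$. Its contribution to $E$ is at most
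$$|\delta_l|\,|\ell(x_l)-\ell(x_l^*)|\le6\delta_l^2/m .$$
Indeed, if $|\delta_l|\ge m/2$, the second factor is at most 3. Otherwise $\ell'\le2/m$ between $x_l$ and $x_l^*$, by (1).

For $l\in O$, split the integral at $\iota$ and use (1). The contribution is at most $2\iota+|\delta_l|/\log(\iota/a)$.

Sum these bounds using (11), (13) and (14). With Theorem 1, we obtain
$$E_i\le C_1\Big(\frac{\|e_i\|^2}m+\sqrt{\chi s}\,\|e_i\|+\chi\lambda\Big),\qquad E_i\le3\|\delta_i\|_1\lesssim\frac s{t_i}.\tag{15}$$

Let $i_0=\lceil3k/4\rceil$ and $i_1=\lceil7k/8\rceil$. Both $i_1-i_0$ and $k-i_1$ are at least $k/10$. Put
$$Q_i=\mathbb E'E_i-t_i(\Lambda+\chi\lambda^2\Gamma^2)-C_1\chi\lambda .$$
For $i_0\le i<i_1$, inequalities (6) and (15), the hypothesis, and Jensen's inequality give
$$Q_{i+1}\le Q_i-\tau\rho_i/4,\qquad Q_i\le C_1\big(\rho_i/m+\sqrt{\chi s\rho_i}\big).$$

Suppose $Q_{i_1}>0$. Then $Q_i$ is positive and nonincreasing on this range, and $\rho_i\gtrsim\min\{mQ_i,Q_i^2/(\chi s)\}$. So at each step, either $\log Q_i$ falls by $\gtrsim\tau m$, or $1/Q_i$ rises by $\gtrsim\tau/(\chi s)$. One of these happens at half the steps or more. Since $Q_{i_0}\lesssim s/t$, we get
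$$\mathbb E'E_{i_1}\lesssim\frac st(e^{-cmt}+\chi)+t\Lambda .$$
This bound is immediate if $Q_{i_1}\le0$.

Finally, sum (6) from $i_1$ to $k-1$. Monotonicity of $F$ gives $\mathbb E'F_k\le\chi\lambda^2\Gamma^2+10\,\mathbb E'E_{i_1}/t$. The hypothesis at $i=k$ completes the proof. ∎

Take $C_*\ge\max(1,4/c)$. Then $e^{-cmT/2}\lesssim\chi$ in both settings. Also $T/\tau\ge10^7$, so $k\ge40$ whenever $t_k>T/2$.

The noiseless run satisfies the hypothesis with $\Lambda=0$. Hence
$$\|e_k^\circ\|\lesssim\frac{\sqrt s}{t_k}\big(e^{-cmt_k/2}+\sqrt\chi\big)\quad(k\ge40),\qquad\|e_k^\circ\|\lesssim\varsigma\quad(t_k\in I_0).\tag{16}$$

### 5.3 Absorbing most of the noise

Put
$$\hat\delta_k=x_k-x_k^\circ,\qquad\hat e_k=e_k-e_k^\circ,\qquad\hat G_k=\langle\ell(x_k)-\ell(x_k^\circ),\hat\delta_k\rangle .$$
Every summand of $\hat G_k$ is nonnegative.

**Lemma 6.** The sets $J_r$ can be chosen so that, on $\Omega$ and for $t_k\in I_r$,
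$$t_k\langle P_r^\perp\varepsilon,\hat e_k\rangle\le\tfrac12\hat G_k+\psi_k.\tag{17}$$
Here $\psi_k\ge0$, $\ \mathbb E\sum_{0<t_k\le T}\tau\psi_k\lesssim\chi s$, and $\mathbb E\psi_k\lesssim\chi\lambda s$ for $t_k\in I_0$.

*Proof.* Write $\xi=B^\top P_r^\perp\varepsilon$. It vanishes at both lifted indices of each $j\in J_r$.

*Setting (a).* Take $J_r=\operatorname{supp}\beta^\circ$ for every $r$. For real $w$ and $\theta$,
$$(e^\theta-1)(w-\theta/2)\le2w^2e^{2|w|},$$
because the left side is positive only when $\theta$ lies between $0$ and $2w$. Apply this with $\theta=\log(x_{k,i}/x^\circ_{k,i})$ and $w_i=Lt_k\xi_i=\lambda t_k\xi_i/\sigma_n$. Multiplying by $x^\circ_{k,i}/L$ and summing gives (17) with
$$\psi_k=\frac2L\sum_{i\in O}x^\circ_{k,i}\,w_i^2e^{2|w_i|}.$$

The weights $x^\circ_{k,i}$ are non-random, and $\xi_i/\sigma_n$ is 1-sub-Gaussian. Thus $\mathbb E\psi_k\lesssim\lambda^2t_k^2\|x^\circ_{k,O}\|_1/L$. In this setting $m\tau\le1$, so Theorem 1 extends the first bound in (16) to $1\le k<40$. Using (11) and $\chi=L^{-2}$,
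$$\mathbb E\psi_k\lesssim\frac{\lambda^2t_ks}L\Big(e^{-cmt_k/2}+\frac1L\Big).$$
Both claims follow, since $\sum_k\tau t_ke^{-cmt_k/2}\lesssim m^{-2}$ and $m^2=\lambda^2L$.

*Setting (b).* Let $J_r$ be the set of $j$ with $|\langle A_j,BW_k^\circ\rangle|>1/2$ for some $t_k\in I_r$. Suppose it contains a set $J$ of size $q$. Let $k_0$ and $k_1$ be the first and last indices with times in $I_r$, so that $t_{k_1}-t_{k_0}\le t_{k_0}$. By (10) and Theorem 1,
$$\frac q2<\|A_J^\top BW^\circ_{k_0}\|_1+\sum_{k_0\le i<k_1}\tau\|A_J^\top e_i^\circ\|_1\le\sqrt{q\phi(q)}\,\frac{31\Gamma}\nu .$$
This contradicts the choice of $q$. So $|J_r|<q$.

Let $i$ be a lifted index of some $j\notin J_r$. By (8), $\ell(x^\circ_{k,i})\le1/2$, so $x^\circ_{k,i}\le\iota$. If $x_{k,i}\ge\iota$, its summand in $\hat G_k$ is at least $(\frac12-\nu)|\hat\delta_{k,i}|\ge2\nu|\hat\delta_{k,i}|$. Otherwise $|\hat\delta_{k,i}|\le\iota$. Since $t_k|\xi_i|\le\nu$ on $\Omega$, (17) holds with $\psi_k=\chi\lambda$. ∎

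### 5.4 Comparing the two runs

Put $V_k=W_k-W_k^\circ$, $\hat M=\max_{t_k\le T}\|BV_k\|$ and $\varepsilon_r=P_r\varepsilon+f$. Since $P_r$ is non-random and has rank at most $q$, we have $\mathbb E\|\varepsilon_r\|^2\lesssim\varsigma^2$.

Subtract the two versions of (8), pair with $\hat\delta_k$, and use (17). On $\Omega$, for $t_k\in I_r$,
$$\tfrac12\hat G_k+\langle BV_k,\hat e_k\rangle\le t_k\langle\varepsilon_r,\hat e_k\rangle-\langle D_k-D_k^\circ,\hat\delta_k\rangle+\psi_k.\tag{18}$$
Multiply by $\tau$ and sum over $0<k<j$, as in Step 3. Note that $\hat\delta_0=0$.

- By (7), the left side is at least $\frac12\|BV_j\|^2-40\tau R\ge\frac12\|BV_j\|^2-\chi$.
- Since $\tau\hat e_k=B(V_{k+1}-V_k)$, summation by parts bounds the first right-hand term, summed over block $I_r$, by $2^{1-r}T\|\varepsilon_r\|\hat M$.
- The second term sums to $-\sum_{l<j}\langle d_l-d_l^\circ,V_j-V_{l+1}\rangle$. This is $O(\chi s)$ by (7) and (10).

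Choose the $j$ that attains $\hat M$ and solve the quadratic inequality:
$$\hat M^2\lesssim T^2\Big(\sum_r2^{-r}\|\varepsilon_r\|\Big)^2+\chi s+\sum_k\tau\psi_k .$$
By Lemma 6 and (14), $\mathbb E'\hat M^2\lesssim T^2\varsigma^2$.

Now let $t_k\in I_0$. By (7) and the bound $\|\delta_k\|_1\lesssim s/t_k$ for both runs, the drift term in (18) is $O(\chi\lambda s)$. Combining (17) and (18),
$$t_k\langle\varepsilon+f,\hat e_k\rangle\le(2T\|\varepsilon_0\|+\hat M)\|\hat e_k\|+C\chi\lambda s+2\psi_k .$$
Since $e_k^\circ$ is non-random, (16) gives $\mathbb E|\langle\varepsilon+f,e_k^\circ\rangle|\lesssim\varsigma^2$. By Cauchy–Schwarz and (16),
$$\mathbb E'\langle\varepsilon+f,e_k\rangle\le C(\varsigma\sqrt{\rho_k}+\varsigma^2).$$
We have $\|e_k\|^2=2F_k+2\langle\varepsilon+f,e_k\rangle$. So $\rho_k\le4\mathbb E'F_k+C'\varsigma^2$ throughout $I_0$.

Lemma 5 now gives $\rho_k\lesssim\varsigma^2$ for $t_k\in[3T/4,T]$. By (11) and (13), $\|\beta_k-\beta^\circ\|\lesssim\|e_k\|+\chi\lambda$, and $\chi\lambda\le\sigma_n$. Finally, $A(\beta^*-\beta^\circ)=f$, and RE gives $\|\beta^*-\beta^\circ\|\le\|f\|/\kappa$. The triangle inequality proves Theorem 3. ∎
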